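\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\planar}{\mathsf{Planar}}

\title{Lower Bounds for Distance-Preserving Minors\\ using Chords of a Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krauthgamer and Zondiner proved that for some planar graphs with $k$ terminals,
every minor that preserves the terminal distances exactly has $\Omega(k^2)$ vertices.
We give a half-page proof of this theorem.
The terminals are $k$ points on a circle, and the graph is the drawing of all the chords between them.
For a suitable choice of the points, the $\binom k2$ chord lengths are linearly independent over the rationals,
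so they cannot all be written as sums from a list of fewer than $\binom k2$ edge-lengths.
Hence every planar graph with these distances, whether or not it is a minor,
has at least $k(k-1)/6$ vertices.
\end{abstract}

\section{Introduction}

A \emph{vertex sparsifier} replaces a large graph by a small one
that carries the same information about a few designated vertices, called \emph{terminals}.
In this paper the information is the shortest-path metric, and it must be kept without error.
We write $d_H$ for the distance in a graph $H$ with nonnegative real edge-lengths.
All graphs are finite, undirected and simple.
(Discarding loops, and all but a shortest edge from each parallel class,
changes neither the vertex set nor the distances.)

\begin{definition}\label{defn:dpm}
Let $G$ be a graph with edge-lengths and terminals $R\subseteq V(G)$.
An \emph{emulator} of $G$ is a graph $G'$, with edge-lengths of its own,
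such that $R\subseteq V(G')$ and $d_{G'}(u,v)=d_G(u,v)$ for all $u,v\in R$.
A \emph{distance-preserving minor} is an emulator obtained from $G$
by deletions and contractions that neither delete a terminal nor merge two terminals.
\end{definition}

A clique on $R$ can always serve as an emulator, but it need not be a minor of $G$.
This led Krauthgamer and Zondiner \cite{KZ12} to the following question.

\begin{question}[\cite{KZ12}]\label{Q1}
How many vertices, denoted $f^*(k)$, does a distance-preserving minor need
in the worst case over all graphs with $k$ terminals?
\end{question}

They observed that $f^*(k)\le O(k^4)$,
and their main theorem is a quadratic lower bound that already holds for planar graphs.
Our aim is to give a simpler proof of that theorem.

\subsection{Our Results}\label{sec:results}

Let $f^*(k,\planar)$ be the same worst case, taken over planar graphs only.

\begin{theorem}\label{thm:main}
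For every $k\ge2$,
$$f^*(k)\ \ge\ f^*(k,\planar)\ \ge\ \frac{k(k-1)}{6}\ =\ \Omega(k^2).$$
\end{theorem}

The whole proof is in Section~\ref{sec:circle}.
Like the original one, it applies to all planar emulators and not just to minors.
Besides elementary linear algebra, it uses three facts:
a straight segment is a shortest curve,
the algebraic numbers are countable,
and a planar graph on $n$ vertices has at most $3n$ edges.

The remaining two sections are not needed for Theorem~\ref{thm:main}.
They show that the method also recovers the particular features of the instance in \cite{KZ12},
which is a $k\times k$ grid with rational edge-lengths.
The table collects the lower bounds.

\begin{center}
\begin{tabular}{|l|c|c|l|}\hline
Instance & Edges of an emulator & Vertices, if planar & \\ \hline
$k\times k$ grid & & $k^2/1600$ & \cite[Section 3]{KZ12}\\
Chords of a circle & $k(k-1)/2$ & $k(k-1)/6$ & Theorem \ref{thm:circle}\\
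$k\times k$ grid & $\lfloor k^2/4\rfloor$ & $\lfloor k^2/4\rfloor/3$
  & Theorems \ref{thm:grid}, \ref{thm:integer}\\ \hline
\end{tabular}
\end{center}

\subsection{Related Work}\label{sec:related}

Krauthgamer and Zondiner \cite{KZ12} (see also the journal version with Nguyen \cite{KNZ14})
first compute the shortest paths in a weighted grid.
They then apply the planar separator theorem to a supposed small emulator,
balance two groups of terminals across the separator,
and show by a numerical estimate that the terminal pairs routed through any one separator vertex form a forest.
Two ingredients of our proof come from their paper.
They describe their distances informally as linearly independent, and we make this literally true over $\Q$.
They also turn crossing straight segments into a planar graph \cite[Section 5]{KZ12},
in order to bound a restricted class of minors, namely those whose distances dominate the original ones.

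Counting degrees of freedom is an established way to bound the number of edges.
Krauthgamer and Rika \cite{KR13} used it for the analogous problem of preserving terminal cuts,
and obtained $\Omega(k^2)$ edges for a planar grid.
They determine the minimum cuts, compute the rank of an incidence matrix,
perturb the weights at random while keeping the cuts optimal,
and take a union bound over all small graphs.
For distances, Goranci, Henzinger and Peng \cite{GHP20} and Chang and Ophelders \cite{CO20}
built planar emulators of size $O(k^2)$ when all terminals lie on one face.
Chang and Ophelders realize every cyclic Monge distance matrix on one fixed planar graph,
and prove that its size is optimal in the worst case.
Their optimality argument, as we recall it, is also a dimension count,
and we claim neither that principle nor the value $\binom k2$ as new.

The results of \cite{KR13,CO20} are the closest to ours.
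What we add is a single metric for which the count is immediate.
Its realization by a planar graph needs no shortest-path analysis,
and taking the dimension over $\Q$ removes the need for a family of instances,
a perturbation, or an enumeration of candidate emulators.
Treating lengths as vectors over $\Q$ is itself a classical device,
associated with Dehn's work on tilings of rectangles \cite{Dehn03}.

Cheung, Goranci and Henzinger \cite{CGH16} derived $f^*(k)\ge\Omega(k^2)$ from Steiner triple systems,
even when distortion $2-\varepsilon$ is allowed.
Their graphs are not planar, so that argument does not bound $f^*(k,\planar)$.
Li, Tan and Zhang \cite{LTZ25} gave planar emulators of size $O(f^2k^2)$
when the terminals lie on $f$ faces.

\section{A Lower Bound of $k(k-1)/6$}\label{sec:circle}

This section derives Theorem~\ref{thm:main} from a statement about all emulators.
That suffices because minors of planar graphs are planar.

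\begin{theorem}\label{thm:circle}
For every $k\ge2$, some planar graph $G$ with $k$ terminals has no emulator with fewer than $\binom k2$ edges,
and no planar emulator with fewer than $\frac13\binom k2$ vertices.
In particular, $f^*(k,\planar)\ge k(k-1)/6$.
\end{theorem}

\begin{proof}
The complex unit circle is uncountable, so it contains a transcendental number $z$.
Let $A=\{1,2,4,\dots,2^{k-1}\}$, and take as terminals the $k$ distinct points $t_a=z^{2a}$, for $a\in A$.
Draw the chord between every two terminals, place a vertex at every crossing point,
and give each resulting edge its Euclidean length.
This defines a planar graph $G$.

Each chord is a path in $G$, and no path is shorter than the straight segment between its ends.
Thus for $a>b$ in $A$,
\begin{equation}\label{eqn:chord}
d_G(t_a,t_b)\ =\ |z^{2a}-z^{2b}|\ =\ |z^{a-b}-z^{b-a}|\ =\ \pm\, i\,(z^{a-b}-z^{b-a}).
\end{equation}
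The second equality divides by $|z^{a+b}|=1$,
and the third holds because a number minus its conjugate is purely imaginary.

The $\binom k2$ positive differences $a-b$ are distinct,
since $b$ is the largest power of two dividing $a-b$.
So no power of $z$ occurs on the right of \eqref{eqn:chord} for two different pairs.
The integer powers of a transcendental number are linearly independent over $\Q$,
and therefore so are the $\binom k2$ terminal distances.
The next lemma, with $N=\binom k2$, finishes the proof.
\end{proof}

\begin{lemma}\label{lem:span}
If $N$ of the terminal distances in a graph are linearly independent over $\Q$,
then every emulator $G'$ of it has at least $N$ edges.
If $G'$ is planar, it has at least $N/3$ vertices.
\end{lemma}

\begin{proof}
Each of the $N$ distances is the length of a path in $G'$,
so it lies in the $\Q$-span of the edge-lengths of $G'$.
This span has dimension at most $|E(G')|$, hence $N\le|E(G')|$.
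If $G'$ is planar, Euler's formula gives $|E(G')|\le3|V(G')|$.
\end{proof}

\section{A Quadratic Bound for the $k\times k$ Grid}\label{sec:grid}

We next apply Lemma~\ref{lem:span} to the grid, which gives \cite[Theorem 3.1]{KZ12} in the form stated there.
This is the form from which that paper deduces its $\Omega(pk)$ bound for treewidth $p$,
by taking disjoint $p\times p$ grids.
We borrow from \cite{KZ12} the idea of shortening the vertical edges from left to right,
so that shortest paths turn only once.
Similar grids appear in \cite{GPPR04,KR13}.

\begin{theorem}\label{thm:grid}
For every $k\ge2$, the $k\times k$ grid can be given positive edge-lengths and $k$ terminals
so that every emulator has at least $\lfloor k^2/4\rfloor$ edges.
In particular, every planar emulator has at least $\lfloor k^2/4\rfloor/3$ vertices.
\end{theorem}

\begin{proof}
Fix a transcendental $\tau\in(0,\frac12)$, and let $G$ be the grid on $\{0,\dots,k-1\}^2$.
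Horizontal edges have length $1$,
and the vertical edge between $(x,y-1)$ and $(x,y)$ has length $\tau^{kx+y}$.
The terminals are $(x,0)$ for $1\le x\le\lfloor k/2\rfloor$ and $(0,y)$ for $1\le y\le\lceil k/2\rceil$.
For such $x$ and $y$ we claim that
\begin{equation}\label{eqn:grid}
d_G\big((0,y),(x,0)\big)\ =\ x+\sum_{j=1}^{y}\tau^{kx+j}.
\end{equation}
The path that turns only at $(x,y)$ has this length, which is less than $x+1$.
A shortest path therefore has exactly $x$ horizontal edges, and stays in columns $0,\dots,x$.
For each $j\in\{1,\dots,y\}$ it uses an edge between rows $j-1$ and $j$,
and in these columns such an edge has length at least $\tau^{kx+j}$.
This proves \eqref{eqn:grid}.

The $\lfloor k^2/4\rfloor$ right-hand sides of \eqref{eqn:grid} are integer polynomials in $\tau$,
and their degrees $kx+y$ are distinct because $y<k$.
Their values are thus linearly independent over $\Q$, and Lemma~\ref{lem:span} applies.
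\end{proof}

\section{Instances with Integer Lengths}\label{sec:integer}

Transcendental numbers shorten the proofs above, but the lower bound does not depend on them.
They can be removed by going over all candidate emulators, in the manner of \cite{KR13}.

\begin{theorem}\label{thm:integer}
In Theorem~\ref{thm:grid} the edge-lengths of the grid can be taken to be positive integers,
while emulators may still use real edge-lengths.
\end{theorem}

\begin{proof}
Let $N=\lfloor k^2/4\rfloor$, and let $P_1,\dots,P_N$ be the polynomials in \eqref{eqn:grid}.
The proof of that formula is valid for every $\tau\in(0,\frac12)$.
For each $0/1$ matrix $M$ with $N$ rows and fewer than $N$ columns,
fix a nonzero $c\in\Q^N$ with $c^{\top}M=0$, and put $Q_M=\sum_j c_jP_j$.
These finitely many polynomials are nonzero, since the $P_j$ have distinct degrees.
Choose a rational $\tau\in(0,\frac12)$ that is a root of none of them.

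Suppose the resulting grid has an emulator with fewer than $N$ edges,
and let $\ell'$ be its vector of edge-lengths.
Pick a shortest path in the emulator for each of the $N$ terminal pairs in \eqref{eqn:grid},
and let $M$ be the path--edge incidence matrix.
Then $M\ell'=(P_j(\tau))_{j=1}^N$, so $Q_M(\tau)=c^{\top}M\ell'=0$, a contradiction.
Finally, multiply all lengths by a common denominator.
\end{proof}

The edge bound in Theorem~\ref{thm:circle} is attained by the clique on the terminals.
A superquadratic answer to Question~\ref{Q1} would therefore have to use more about minors,
or about planar graphs, than their sparsity.

\begin{thebibliography}{GPPR04}

\bibitem[CGH16]{CGH16}
Y.~K. Cheung, G.~Goranci, and M.~Henzinger.
\newblock Graph minors for preserving terminal distances approximately -- lower and upper bounds.
\newblock In {\em 43rd International Colloquium on Automata, Languages, and Programming},
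volume 55 of {\em LIPIcs}, pages 131:1--131:14, 2016. arXiv:1604.08342.

\bibitem[CO20]{CO20}
H.-C. Chang and T.~Ophelders.
\newblock Planar emulators for {M}onge matrices.
\newblock In {\em 32nd Canadian Conference on Computational Geometry}, 2020.

\bibitem[Deh03]{Dehn03}
M.~Dehn.
\newblock \"Uber Zerlegung von Rechtecken in Rechtecke.
\newblock {\em Math. Ann.}, 57:314--332, 1903.

\bibitem[GHP20]{GHP20}
G.~Goranci, M.~Henzinger, and P.~Peng.
\newblock Improved guarantees for vertex sparsification in planar graphs.
\newblock {\em SIAM J. Discrete Math.}, 34(1):130--162, 2020.

\bibitem[GPPR04]{GPPR04}
C.~Gavoille, D.~Peleg, S.~P\'erennes, and R.~Raz.
\newblock Distance labeling in graphs.
\newblock {\em J. Algorithms}, 53(1):85--112, 2004.

\bibitem[KNZ14]{KNZ14}
R.~Krauthgamer, H.~L. Nguyen, and T.~Zondiner.
\newblock Preserving terminal distances using minors.
\newblock {\em SIAM J. Discrete Math.}, 28(1):127--141, 2014.

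\bibitem[KR13]{KR13}
R.~Krauthgamer and I.~Rika.
\newblock Mimicking networks and succinct representations of terminal cuts.
\newblock In {\em 24th Annual ACM-SIAM Symposium on Discrete Algorithms}, 2013. arXiv:1207.6246.

\bibitem[KZ12]{KZ12}
R.~Krauthgamer and T.~Zondiner.
\newblock Preserving terminal distances using minors.
\newblock arXiv:1202.5675, 2012. Preliminary version in ICALP 2012.

\bibitem[LTZ25]{LTZ25}
G.~Z. Li, Z.~Tan, and T.~Zhang.
\newblock Paths and intersections: Exact emulators for planar graphs.
\newblock arXiv:2507.09620, 2025.

\end{thebibliography}

\end{document}
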